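\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title[Quantisation of curvature and its loss at infinity]
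{Sharp quantisation of the curvature of affine varieties and its loss at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the curvature of a complex affine variety inside a growing ball passes from each integer to the next at a definite rate, and we find the optimal rate in all dimensions. We deduce an effective form of the Siersma--Tib\u ar theorem on the curvature lost at infinity, with no condition on singularities or codimension, and we determine the limit of the curvature measures.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $Y\subset\bC^{n+1}$ be an algebraic hypersurface, let $K$ be its Lipschitz--Killing curvature, and let $\omega_n$ be half the volume of $S^{2n}$. By Langevin's exchange formula \cite{La}, the measure $\kappa_Y:=\omega_n^{-1}|K|\,\d v$ has an integer total mass $\alpha(Y)$. Siersma and Tib\u ar \cite[Theorem 4.1]{ST} followed this integer along a polynomial smoothing $\{X_s\}$ of $X_0=Y$. They proved that $\alpha(X_s)-\alpha(X_0)$ is the sum of a polar multiplicity along $\Sing X_0$ and of the \emph{loss at infinity}
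\begin{equation}\label{eq:double}
\alpha(\infty):=\lim_{R\to\infty}\lim_{s\to0}\kappa_{X_s}(\complement B_R),
\end{equation}
which is a non-negative integer. Here $\complement B_R$ is the complement of the ball of radius $R$. Their theorem does not tell how large $R$ and how small $s$ have to be, nor what becomes of the lost curvature.

We show that the integrality of \eqref{eq:double} comes from an inequality satisfied by each single variety at each radius. Let $\beta$ be the degree of the generic polar curve of $Y$. If $Y$ is a hypersurface of degree $d$, then $\beta\le d(d-1)^{n-1}$. Our main result, Theorem \ref{t:main}, is that
\begin{equation}\label{eq:intro}
R\,\frac{\d}{\d R}\,\kappa_Y(B_R)\ \ge\ \frac2\beta\,\theta(1-\theta),
\qquad\theta:=\text{fractional part of }\kappa_Y(B_R).
\end{equation}
This holds for any centre of the balls, any singularities and any codimension. The constant $2/\beta$ is the best possible for every $n\ge1$ and every $\beta\ge2$, already among non-singular hypersurfaces.

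In Theorem \ref{t:family} we apply \eqref{eq:intro} to an arbitrary algebraic family. If $\alpha(\infty)>0$, there are a rational number $q_*>0$ and a constant $C$ such that
\[
-C\,(R|s|^{q_*})^{2/\beta}\ \le\ \kappa_{X_s}(\complement B_R)-\alpha(\infty)\ \le\ C\,R^{-2/\beta}
\]
for all $R>0$ and all small $s\neq0$. The same theorem computes the limit of the measures $\kappa_{X_s}$ on projective space. The formula of \cite{ST} is recovered by taking total masses. We also treat arbitrary sequences of varieties of bounded degree, whose curvature is entirely carried by finitely many rescaled limits (Theorem \ref{t:bubbles}).

The concentration of curvature at an isolated singularity was found by Langevin \cite{La} and Griffiths \cite{Gr}. Its multi-scale structure was described by Garc\'{\i}a Barroso and Teissier \cite{GT} and studied further in \cite{KKP,PT,Ch}. These four papers concern Milnor fibres of dimension one, for which they treat analytic germs and give finer information on the scales than we do. In higher dimension, the Morse points absorbed by singularities or by infinity have been counted in \cite{MRW,MT}, and Dutertre and Grandjean \cite{DG1,DG2} have given criteria for the continuity of curvature integrals in real families. We know of no earlier estimate of the type \eqref{eq:intro}.

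The proof expresses the norms of the critical points of a linear function as differences of plurisubharmonic functions. We establish a sharp distribution inequality for such differences (Proposition \ref{p:psh}), by a maximum principle which reduces it to projective lines. In \S\ref{examples} we prove the optimality statements. We also confirm there the suspicion expressed in \cite[\S5.2]{ST} that the lost curvature need not concentrate at points. If one wants a constant in \eqref{eq:intro} depending on $n$ and $d$ alone, we obtain its exact value for $n=1$, but for $n\ge2$ only its order of magnitude $d^{-n}$.

\section{Background on the total curvature}\label{background}

\subsection{The curvature measure}\label{ss:measure}
A \emph{variety} will be a reduced algebraic subset $Z\subsetneq\bC^N$, where $N\ge2$. Let $V$ be the dual of $\bC^N$ and let $\sigma$ be the unitarily invariant probability measure on $\bP(V)$. The conormal space $\Con(Z)\subset\bC^N\times\bP(V)$ is the closure of the set of pairs $(x,[\xi])$ such that $x\in Z_\reg$ and $\xi$ vanishes on $T_xZ$. It has pure dimension $N-1$. Its fibre over a generic $[\xi]$ consists of the critical points $x_1(\xi),\dots,x_\alpha(\xi)$ of $\xi$ on $Z_\reg$. Their number $\alpha=\alpha(Z)$ does not depend on the generic $\xi$. We define a measure of mass $\alpha(Z)$ by
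\begin{equation}\label{eq:kappa}
\int\varphi\,\d\kappa_Z:=\int_{\bP(V)}\sum_i\varphi(x_i(\xi))\,\d\sigma(\xi)
=\int_{\Con(Z)}\varphi(x)\,\d\sigma(\xi).
\end{equation}
In the last integral $\d\sigma$ denotes the pull-back of the volume form. For a hypersurface, the exchange formula (\cite{La}, \cite[\S2.2]{ST}) says that this is the measure $\omega_n^{-1}|K|\,\d v$ of the Introduction. For a point it is the Dirac mass.

If $T(x)=(x-c)/\rho$ with $c\in\bC^N$ and $\rho\in\bC^*$, then $\kappa_{T(Z)}=T_*\kappa_Z$. If $Z$ is irreducible of positive dimension, then $\kappa_Z$ gives no mass to proper subvarieties of $Z$, nor to spheres. Indeed, their preimages are proper real algebraic subsets of the irreducible variety $\Con(Z)$.

\subsection{The degree of the polar curve}\label{ss:beta}
Let $Y$ have pure dimension $n\ge1$. For a generic line $L\subset\bP(V)$, let $\Gamma_L$ be its preimage in $\Con(Y)$. We denote by $\beta(Y)$ the number of points $(x,[\xi])\in\Gamma_L$ such that $x$ lies on a given generic affine hyperplane $H$. One has $\beta(Y)=\alpha(Y\cap H)$, see \cite[Theorem 1.4]{MRWW}. Thus $\alpha$ and $\beta$ are the invariants $\alpha^{(n)}$ and $\alpha^{(n-1)}$ of \cite{ST}. For a curve, $\beta$ is the degree. For a hypersurface of degree $d$, B\'ezout's theorem gives $\beta\le d(d-1)^{n-1}$.

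\subsection{Limits of conormal spaces}
Measures on $\bC^N$ converge \emph{vaguely} if their integrals against compactly supported continuous functions converge. The following lemma is a form of the principle of Lagrangian specialisation \cite{Sa,LT}.

\begin{lemma}\label{l:limit}
Let $Y_\nu$ be varieties of pure dimension $n$ and of bounded degree. Along a subsequence, the currents $[\Con(Y_\nu)]$ converge on $\bC^N\times\bP(V)$ to a finite sum $\sum m_Z[\Con(Z)]$, where the $Z$ are irreducible and the $m_Z$ are positive integers. Then $\kappa_{Y_\nu}\to\sum m_Z\kappa_Z$ vaguely.
\end{lemma}
\begin{proof}
The $Y_\nu$ belong to finitely many algebraic families, so the closures of the $\Con(Y_\nu)$ in $\bP^N\times\bP(V)$ have bounded degree. By the compactness of the set of effective cycles of bounded degree \cite{Ci}, a subsequence converges to such a cycle in the sense of currents. We restrict it to $\bC^N\times\bP(V)$.

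The form $\vartheta=\sum\xi_i\,\d x_i$ is defined locally up to a unit, and $i\vartheta\wedge\bar\vartheta\wedge[\Con(Y_\nu)]=0$. This equation passes to the limit. By positivity, $\vartheta$ vanishes on each component of the limit. Such a component is therefore contained in the conormal space of its image $Z\subset\bC^N$, and is equal to it for dimension reasons. The last claim follows from \eqref{eq:kappa}.
\end{proof}

\section{Polar invariants and plurisubharmonic functions}\label{polar}

Let $\cL$ be the set of plurisubharmonic functions $u\not\equiv-\infty$ on $V$ such that $u(c\,\xi)=u(\xi)+\log|c|$ for all $c\in\bC^*$. The difference of two elements of $\cL$ is a function on $\bP(V)$, defined almost everywhere.

\subsection{The norms of the critical points}

\begin{lemma}\label{l:potentials}
Let $Y$ have pure dimension $n\ge1$, with $\alpha=\alpha(Y)\ge1$, and let $\beta=\beta(Y)$. Order the critical points so that $|x_1(\xi)|\le\dots\le|x_\alpha(\xi)|$. Then $\beta\ge1$, and there are $u_0,\dots,u_\alpha\in\cL$ such that, for generic $\xi$,
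\[
\log|x_k(\xi)|=\beta\,\bigl(u_{k-1}(\xi)-u_k(\xi)\bigr),\qquad k=1,\dots,\alpha.
\]
\end{lemma}
\begin{proof}
Over a dense Zariski-open set $U\subset\bP(V)$, the space $\Con(Y)$ is a covering with $\alpha$ sheets and no $x_i$ is zero. Consider $\prod_i\bigl(t-\ell(x_i(\xi))\bigr)$ as a polynomial in $(t,\ell)\in\bC\times V$. Its coefficients are rational functions on $\bP(V)$. Let $a(\xi)$ be their least common denominator, a homogeneous polynomial of some degree $b$. We have $b\ge1$, since the $x_i$ are not constant. The coefficients of
\[
P(\xi;t,\ell):=a(\xi)\prod_i\bigl(t-\ell(x_i(\xi))\bigr)
\]
are homogeneous polynomials of degree $b$ in $\xi$ without common factor.

We claim that $b\le\beta$. These coefficients have no common zero on a generic line $L$. So for generic $(t,\ell)$ the function $P/a$ has exactly $b$ poles on $L$, counted with multiplicity. Let $\tilde\Gamma\to L$ be the smooth compactification of the part of $\Gamma_L$ lying over $U$. Then $P/a$ is the norm of the function $t-\ell(x)$ on $\tilde\Gamma$. By the definition of $\beta$, this function has at most $\beta$ zeros, hence at most $\beta$ poles. Its norm therefore has at most $\beta$ poles, which proves the claim.

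On the cone over $U$, define $u_k$ by
\[
\beta u_k:=\log|a(\xi)|+(\beta-b)\log|\xi|+\max_{\#I=\alpha-k}\ \sum_{i\in I}\log|x_i(\xi)|.
\]
The sheets are locally holomorphic and the maximum is symmetric in them, so $u_k$ is plurisubharmonic. By compactness, the norm of a product of $\alpha$ linear forms of norm one is bounded below by a positive constant. Hence
\[
|a(\xi)|\prod_i(1+|x_i(\xi)|^2)^{1/2}\le C\,\|P(\xi;\cdot,\cdot)\|.
\]
It follows that $u_k$ is locally bounded from above on $V$, and so it extends to an element of $\cL$. Finally, the maximum in its definition is equal to $\sum_{i>k}\log|x_i|$.
\end{proof}

\subsection{Reduction to projective lines}
Each non-zero subspace $W\subset V$, together with a Hermitian product on $W$, determines a unitarily invariant probability measure on $\bP(W)$. We view it as a measure on $\bP(V)$ and call $\dim W$ its \emph{rank}. Let $\cF$ be the set of all these measures. It contains $\sigma$.

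The next lemma plays the role of the localisation lemma of Lov\'asz and Simonovits \cite{LS}. The idea of splitting a measure by small steps which preserve the mass of a set comes from Eldan's stochastic localisation \cite{El}; Klartag \cite{Kl} adapted that method to complex Gaussian measures. Our steps are chosen so as to stay inside $\cF$.

\begin{lemma}\label{l:local}
Let $A_1,A_2\subset\bP(V)$ be closed sets and let $\Psi$ be a non-decreasing $C^2$ function on $[0,1]$. If
\[
\Psi(\mu(A_1))+\mu(A_2)\le1
\]
for all $\mu\in\cF$ of rank at most $2$, then the same holds for all $\mu\in\cF$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a standard complex Gaussian vector in $V$. The elements of $\cF$ are the laws of $[M\zeta]$, where $M$ runs over the endomorphisms of $V$ of norm one. Since $M\zeta\ne0$ almost surely, this law depends continuously on $M$. So $\cF$ is weakly compact.

Let $(\varphi_l)_{l\ge1}$ be a dense sequence in the unit ball of the space of real continuous functions on $\bP(V)$. For $\e>0$, the function
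\[
\Phi(\mu):=\Psi(\mu(A_1))+\mu(A_2)+\e\sum_l2^{-l}\mu(\varphi_l)^2
\]
is upper semi-continuous on $\cF$, so it attains its maximum at some $\mu$. We shall prove that $\mu$ has rank at most $2$. This gives $\Phi\le1+\e$ on $\cF$, and the lemma follows by letting $\e\to0$.

Suppose that $\mu$ is defined by $(W,\langle\ ,\ \rangle)$, with $r:=\dim W\ge3$. We represent the points of $\bP(W)$ by unit vectors $\xi$. To a Hermitian operator $H$ on $W$ we associate the function $h(\xi)=\langle H\xi,\xi\rangle$. For small $H$, the product $\langle(I+H)\,\cdot\,,\cdot\rangle$ defines a measure $\mu_H\in\cF$. Integrating its Gaussian density along lines shows that the density of $\mu_H$ with respect to $\mu$ is $\det(I+H)(1+h)^{-r}$. If $\tr H=0$, this is
\begin{equation}\label{eq:taylor}
1-rh+\tfrac12r(r+1)h^2-\tfrac12\tr H^2+O(\|H\|^3).
\end{equation}

Choose orthonormal coordinates on $W$ in which the Hermitian matrix $\bigl(\int_{A_1}\xi_i\bar\xi_k\,\d\mu\bigr)$ is diagonal, with diagonal entries $g_i$. As $r\ge3$, there is a non-zero real vector $\lambda$ with $\sum\lambda_i=\sum\lambda_ig_i=0$. Let $h_1,\dots,h_J$ be the functions
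\[
\sum_i\lambda_i|\xi_i|^2,\qquad
(\lambda_i-\lambda_k)\operatorname{Re}(\xi_i\bar\xi_k),\qquad
(\lambda_i-\lambda_k)\operatorname{Im}(\xi_i\bar\xi_k)\qquad(i<k),
\]
and let $H_1,\dots,H_J$ be the corresponding operators. They have trace zero, $h_1\not\equiv0$, and
\begin{equation}\label{eq:orth}
\int_{A_1}h_j\,\d\mu=0\qquad\text{for all }j.
\end{equation}
Since $\sum|\xi_i|^2=1$, we have the identity
\[
\sum_jh_j^2=\Bigl(\sum_i\lambda_i|\xi_i|^2\Bigr)^2+\sum_{i<k}(\lambda_i-\lambda_k)^2|\xi_i|^2|\xi_k|^2=\sum_i\lambda_i^2|\xi_i|^2.
\]
Moreover $\sum_j\tr H_j^2=|\lambda|^2+\sum_{i<k}(\lambda_i-\lambda_k)^2=(r+1)|\lambda|^2$. Therefore
\begin{equation}\label{eq:drift}
\frac1J\sum_j\Bigl(\tfrac12r(r+1)h_j^2-\tfrac12\tr H_j^2\Bigr)=r\,\langle S\xi,\xi\rangle,
\end{equation}
where $S$ is the diagonal operator with entries $\frac{r+1}{2J}(\lambda_i^2-|\lambda|^2/r)$. It has trace zero.

For small $\tau>0$, consider the $2J$ measures $\mu_j^\pm:=\mu_{\pm\tau H_j+\tau^2S}$. By \eqref{eq:taylor}, the density of $\mu_j^\pm$ is $1\mp r\tau h_j+O(\tau^2)$. By \eqref{eq:taylor} and \eqref{eq:drift}, the mean of these $2J$ densities is $1+O(\tau^3)$. We now take the mean of each term of $\Phi$.

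By \eqref{eq:orth}, $\mu_j^\pm(A_1)=\mu(A_1)+O(\tau^2)$. So Taylor's formula shows that the mean of $\Psi(\mu_j^\pm(A_1))$ is $\Psi(\mu(A_1))+O(\tau^3)$. The mean of $\mu_j^\pm(A_2)$ is $\mu(A_2)+O(\tau^3)$. The mean of $\mu_j^\pm(\varphi_l)^2$ is
\[
\mu(\varphi_l)^2+\frac{r^2\tau^2}{J}\sum_j\mu(\varphi_lh_j)^2+O(\tau^3),
\]
uniformly in $l$. Some $\mu(\varphi_lh_1)$ is non-zero, by the density of $(\varphi_l)$. Hence the mean of $\Phi(\mu_j^\pm)$ is $\Phi(\mu)+c\tau^2+O(\tau^3)$ with $c>0$. This contradicts the maximality of $\Phi(\mu)$.
\end{proof}

\subsection{A distribution inequality}
For $E\ge1$ we put
\[
\Psi_E(p):=\frac{Ep}{1-p+Ep},\qquad 0\le p\le1.
\]
This function is smooth, increasing and concave, and it fixes $0$ and $1$.

\begin{proposition}\label{p:psh}
Let $u,v\in\cL$ and $w=u-v$. For $t_1<t_2$, let $p_1=\sigma\{w\le t_1\}$, $p_2=\sigma\{w\ge t_2\}$ and $E=e^{2(t_2-t_1)}$. Then
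\begin{equation}\label{eq:psh}
E\,p_1p_2\le(1-p_1)(1-p_2),
\end{equation}
or equivalently $\Psi_E(p_1)+p_2\le1$. Equality holds for $w=\log|\xi_1/\xi_2|$.
\end{proposition}
\begin{proof}
Suppose first that $u$ and $v$ are smooth on $V\setminus\{0\}$. We apply Lemma \ref{l:local} to $\Psi_E$ and to the disjoint closed sets $A_1=\{w\le t_1\}$ and $A_2=\{w\ge t_2\}$. The case of rank one is trivial. So it suffices to prove \eqref{eq:psh} with $\sigma$ replaced by a measure $\mu\in\cF$ of rank two.

Then $\mu$ is the area measure of a round sphere $\bP(W)$ of area $1$. With the corresponding norm on $W$, plurisubharmonicity says that $f_u:=\Delta(u-\log|\xi|)+2\pi$ is non-negative. Its integral is $2\pi$. The same holds for $f_v$, and $\Delta w=f_u-f_v$.

Let $F(t)=\mu\{w\le t\}$. Let $t$ be a regular value of $w$ and let $l$ be the length of $\{w=t\}$. Green's formula and the co-area formula give
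\[
\int_{w=t}|\nabla w|=\int_{w<t}\Delta w\,\d\mu\le2\pi,\qquad
F'(t)=\int_{w=t}\frac1{|\nabla w|}.
\]
By the Cauchy--Schwarz inequality, $2\pi F'\ge l^2$. The isoperimetric inequality on the sphere \cite{Os} says that $l^2\ge4\pi F(1-F)$. Hence $F'\ge2F(1-F)$ almost everywhere, by Sard's theorem.

We may assume $p_1p_2>0$. Then $0<F<1$ on $[t_1,t_2)$. On this interval the function $\log\frac F{1-F}$ is non-decreasing, with derivative at least $2$ almost everywhere. It goes from $\log\frac{p_1}{1-p_1}$ to $\log\frac{1-p_2}{p_2}$, which proves \eqref{eq:psh}.

In general, let $u_\e(\xi)=\int u(g\xi)\,\d\chi_\e(g)$, where $\chi_\e$ is a smooth approximate identity on $GL(V)$, and define $v_\e$ likewise. These functions belong to $\cL$ and are smooth off the origin. Moreover $w_\e:=u_\e-v_\e$ tends to $w$ in $L^1(\sigma)$. For small $\eta>0$ we therefore have
\[
p_1\le\liminf\sigma\{w_\e\le t_1+\eta\},\qquad
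p_2\le\liminf\sigma\{w_\e\ge t_2-\eta\}.
\]
We apply the smooth case, let $\e\to0$, and then let $\eta\to0$.

The equality case follows from $\sigma\{|\xi_1/\xi_2|\le\rho\}=\rho^2/(1+\rho^2)$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:psh} is a complex counterpart of the isoperimetric inequality of Lov\'asz \cite{Lo} for the cross-ratio distance in a convex body. For sublevel sets of polynomials, dimension-free bounds with non-sharp constants were obtained in \cite{CW,NSV}. The level-set argument used above on the sphere is classical; see \cite{NT} for a related use of it.
\end{remark}

\section{Quantisation and vanishing curvature}\label{main}

\subsection{The quantisation inequality}
We disregard the case $\alpha(Y)=0$, in which $\kappa_Y=0$.

\begin{theorem}\label{t:main}
Let $Y\subset\bC^N$ be any variety of pure dimension $n\ge1$ with $\alpha(Y)\ge1$, and let $\beta=\beta(Y)$. Let $B_R$ denote the open balls with an arbitrary fixed centre. If $\kappa_Y(B_R)=j+\theta$ with $j\in\bZ$ and $0\le\theta<1$, then for all $R'\ge R$
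\begin{equation}\label{eq:main}
\kappa_Y(B_{R'})\ \ge\ j+\frac{\theta\,(R'/R)^{2/\beta}}{1-\theta+\theta\,(R'/R)^{2/\beta}}.
\end{equation}
In particular \eqref{eq:intro} holds wherever the derivative exists.

For every $n\ge1$ and $\beta\ge2$, the statement becomes false for some non-singular hypersurface with these invariants if $2/\beta$ is replaced by any larger number.
\end{theorem}
\begin{proof}
After a translation, the centre is the origin. Order the critical points as in Lemma \ref{l:potentials} and put $F_k(R)=\sigma\{|x_k|<R\}$. By \eqref{eq:kappa},
\[
\kappa_Y(B_R)=\sum_{k=1}^\alpha F_k(R).
\]
Let $R'>R$ and $E=(R'/R)^{2/\beta}$. We apply Proposition \ref{p:psh} to $w=u_{k-1}-u_k=\beta^{-1}\log|x_k|$, with $t_1=\beta^{-1}\log R$ and $t_2=\beta^{-1}\log R'$. This gives $F_k(R')\ge\Psi_E(F_k(R))$ for every $k$.

The function $p\mapsto\sum_k\Psi_E(p_k)$ is concave on the polytope $\{p\in[0,1]^\alpha:\sum p_k=j+\theta\}$, so it attains its minimum at a vertex. At a vertex, $j$ coordinates are equal to $1$, and the others vanish except for at most one, which is equal to $\theta$. Therefore
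\[
\kappa_Y(B_{R'})\ge\sum_k\Psi_E(F_k(R))\ge j+\Psi_E(\theta).
\]
This is \eqref{eq:main}. Letting $R'\to R$ gives \eqref{eq:intro}. The optimality is proved in Examples \ref{e:curves} and \ref{e:graphs}.
\end{proof}

The function $R\mapsto\kappa_Y(B_R)$ is continuous by \S\ref{ss:measure}, and it goes from $0$ to $\alpha$. By the theorem, it is strictly increasing wherever its value is not an integer. So for $k=1,\dots,\alpha$ there is a unique radius $r_k=r_k(Y)$ such that $\kappa_Y(B_{r_k})=k-\frac12$. The curvature is close to an integer at all radii which are far from the $r_k$:

\begin{corollary}\label{c:stairs}
For $k=1,\dots,\alpha$ we have
\begin{align*}
\kappa_Y(B_R)&\ge k-\frac1{1+(R/r_k)^{2/\beta}}&&\text{if }R\ge r_k,\\
\kappa_Y(B_R)&\le k-1+\frac1{1+(r_k/R)^{2/\beta}}&&\text{if }R\le r_k.
\end{align*}
\end{corollary}
\begin{proof}
The first line is \eqref{eq:main} with $\theta=\frac12$. For the second, we may assume $\kappa_Y(B_R)=k-1+\theta$ with $0<\theta\le\frac12$. Then \eqref{eq:main} gives $\Psi_E(\theta)\le\frac12$ for $E=(r_k/R)^{2/\beta}$, that is, $\theta\le1/(1+E)$.
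\end{proof}

In particular $\kappa_Y(\complement B_R)\le(r_\alpha/R)^{2/\beta}$ for $R\ge r_\alpha$. For large $R$ one has $\chi(Y\cap B_R)=\chi(Y)$. So this also bounds the difference between the Gauss--Bonnet defects of $Y\cap B_R$ and of $Y$, as defined in \cite{ST}.

\subsection{The vanishing curvature}\label{ss:family}
Let $X\subset\bC\times\bC^N$ be an algebraic set of pure dimension $n+1$, with $1\le n<N$, none of whose components lies in a fibre of the first projection. Let $X_s$ be the reduced fibres. They may have arbitrary singularities, and their degree may drop at $s=0$. The numbers $\alpha=\alpha(X_s)$ and $\beta=\beta(X_s)$ are constant for small $s\ne0$, and we assume $\alpha\ge1$. Balls are now centred at the origin.

Let $q$ be a rational number. After a substitution $s=\tau^e$, the conormal spaces of the dilated varieties $s^qX_s$ form an algebraic family over a punctured disk. They therefore have a limit cycle as $\tau\to0$. By Lemma \ref{l:limit} it has the form
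\[
\lim_{s\to0}\,[\Con(s^qX_s)]=\sum_Zm_{q,Z}\,[\Con(Z)].
\]
We denote by $\pi:\bC^N\setminus\{0\}\to H^\infty$ the radial projection to the hyperplane at infinity of $\bP^N$.

\begin{theorem}\label{t:family}
There are rational numbers $q_1\le\dots\le q_\alpha$ such that $r_k(X_s)\,|s|^{q_k}$ stays between two positive constants as $s\to0$. The double limit $\alpha(\infty)$ of \eqref{eq:double} is the number of positive $q_k$, and the following hold.
\begin{enumerate}
\item[(a)] Let $q_*$ be the smallest positive $q_k$. There is a constant $C$ such that, for all $R>0$ and all small $s\neq0$,
\[
-C\,(R|s|^{q_*})^{2/\beta}\le\kappa_{X_s}(\complement B_R)-\alpha(\infty)\le C\,R^{-2/\beta}.
\]
If no $q_k$ is positive, the left-hand side is to be read as $0$.
\item[(b)] In the weak topology of measures on $\bP^N$,
\begin{equation}\label{eq:limit}
\lim_{s\to0}\kappa_{X_s}=\sum_Zm_{0,Z}\,\kappa_Z+\sum_{q>0}\ \sum_{Z\ne\{0\}}m_{q,Z}\,\pi_*\kappa_Z.
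\end{equation}
Only the values $q=q_k$ contribute to the double sum. In particular
\[
\alpha(\infty)=\sum_{q>0}\ \sum_{Z\ne\{0\}}m_{q,Z}\,\alpha(Z).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For generic $\xi$, the critical points $x_i(s,\xi)$ of $\xi$ on $(X_s)_\reg$ are $\alpha$ algebraic functions of $s$, none of them identically zero. They are the branches of the polar curve of the family. With $s=\tau^e$ and $e$ a multiple of $\alpha!$, we may write
\[
x_i(s,\xi)=\tau^{-eq_i}\bigl(y_i(\xi)+O(\tau)\bigr),\qquad y_i(\xi)\ne0,\quad q_1\le\dots\le q_\alpha.
\]
The $q_i$ are determined by the Newton polygon in $(s,t)$ of $\prod_i\bigl(t-\ell(x_i(s,\xi))\bigr)$, for generic $\ell\in V$. The coefficients of this polynomial are rational in $(s,\xi,\ell)$. So the $q_i$ do not depend on the generic $\xi$.

The point $s^qx_i(s,\xi)$ tends to $0$, to $y_i(\xi)$ or to infinity, according as $q_i<q$, $q_i=q$ or $q_i>q$. By \eqref{eq:kappa} and dominated convergence, we get the vague limit
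\begin{equation}\label{eq:eta}
\kappa_{s^qX_s}\longrightarrow\#\{i:q_i<q\}\,\delta_0+\eta_q,\qquad
\eta_q:=\int\sum_{q_i=q}\delta_{y_i(\xi)}\,\d\sigma(\xi).
\end{equation}
The measure $\eta_q$ has mass $\#\{i:q_i=q\}$ and gives no mass to the origin. Comparison with Lemma \ref{l:limit} shows that
\begin{equation}\label{eq:eta2}
\eta_q=\sum_{Z\neq\{0\}}m_{q,Z}\,\kappa_Z.
\end{equation}

Take $q=q_k$. The limit in \eqref{eq:eta} has mass at most $k-1$ at the origin, and total mass at least $k$. So it gives mass less than $k-\frac12$ to some small closed ball, and mass more than $k-\frac12$ to some large open ball. For small $s$, the number $r_k(s^qX_s)=|s|^qr_k(X_s)$ lies between the radii of these two balls. This proves the first assertion.

Let $k$ be the number of indices $i$ with $q_i\le0$. Corollary \ref{c:stairs}, together with $0\le\kappa_{X_s}(B_R)\le\alpha$, gives for all $R>0$
\[
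-\alpha\,(R/r_{k+1})^{2/\beta}\le\kappa_{X_s}(\complement B_R)-(\alpha-k)\le\alpha\,(r_k/R)^{2/\beta},
\]
where $r_0=0$ and $r_{\alpha+1}=\infty$. As $s\to0$, the radius $r_k$ stays bounded. If $k<\alpha$, then $r_{k+1}$ is comparable to $|s|^{-q_*}$. Hence the double limit \eqref{eq:double} equals $\alpha-k$, and (a) follows.

In $\bP^N$, the point $x_i(s,\xi)$ tends to $0$, to $y_i(\xi)$ or to $\pi(y_i(\xi))$, according as $q_i<0$, $q_i=0$ or $q_i>0$. By dominated convergence, $\kappa_{X_s}$ tends to the sum of the limit \eqref{eq:eta} for $q=0$ and of $\sum_{q>0}\pi_*\eta_q$. With Lemma \ref{l:limit} and \eqref{eq:eta2}, this proves (b).
\end{proof}

\begin{remark}
Suppose that $X$ is a hypersurface with equation $F(s,x)=0$ and that $F(0,\cdot)$ is reduced. The family is a submersion along $(X_0)_\reg$. So the components of $X_0$ occur for $q=0$ with multiplicity one, and all the other $Z$ with $m_{0,Z}>0$ lie in $\Sing X_0$. The total mass of \eqref{eq:limit} then reads
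\[
\alpha(X_s)=\alpha(X_0)+\sum_{Z\subset\Sing X_0}m_{0,Z}\,\alpha(Z)+\alpha(\infty).
\]
For non-singular $X_s$ this is \cite[Theorem 4.1]{ST}. For the form of the middle term, compare \cite{MRW}.

By (a), the double limit may be replaced by a single limit along $R=|s|^{-q}$, for any $0<q<q_*$. By \eqref{eq:eta}, this fails for every $q>q_*$.
\end{remark}

\section{Total curvature and concentration at infinity}\label{curv}

\subsection{Arbitrary sequences of varieties}
Formula \eqref{eq:limit} may contain atoms. We show here that a suitable magnification resolves every atom, and that no one-parameter family is needed for this.

A \emph{frame} is a sequence of maps $T_\nu(x)=(x-c_\nu)/\rho_\nu$ with $c_\nu\in\bC^N$ and $\rho_\nu\in\bC^*$. Two frames are \emph{orthogonal} if
\[
\bigl|\log|\rho_\nu/\rho'_\nu|\bigr|+\frac{|c_\nu-c'_\nu|}{|\rho_\nu|+|\rho'_\nu|}\longrightarrow\infty.
\]
A \emph{bubble} is a non-empty finite sum $\cZ=\sum m_ZZ$, where the $m_Z$ are positive integers and the $Z$ are irreducible varieties with $\dim Z>0$ and $\alpha(Z)>0$. The measure $\kappa_\cZ:=\sum m_Z\kappa_Z$ has no atoms, and its mass $\alpha(\cZ)$ is a positive integer.

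The proof below follows the concentration-compactness scheme of Lions \cite{Li} and G\'erard \cite{Ge}. For minimal surfaces in $\mathbb R^3$, a theorem of the same kind is due to Ros \cite{Ro}.

\begin{theorem}\label{t:bubbles}
Let $Y_\nu\subset\bC^N$ be varieties of pure dimension $n\ge1$ and of bounded degree. After passing to a subsequence, $\alpha(Y_\nu)$ is a constant $\alpha$, and there are $J\le\alpha$ pairwise orthogonal frames $T^j$, bubbles $\cZ^j$ and decompositions into positive measures
\[
\kappa_{Y_\nu}=\mu^1_\nu+\dots+\mu^J_\nu+\mu'_\nu
\]
with the following properties.
\begin{enumerate}
\item[(a)] The curvature measure of $T^j_\nu(Y_\nu)$ converges vaguely to the sum of $\kappa_{\cZ^j}$ and of finitely many atoms of integer mass.
\item[(b)] $(T^j_\nu)_*\mu^j_\nu\to\kappa_{\cZ^j}$ vaguely, and the mass of $\mu^j_\nu$ tends to $\alpha(\cZ^j)$.
\item[(c)] The mass of $\mu'_\nu$ tends to $0$, so that $\alpha=\sum_j\alpha(\cZ^j)$.
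\end{enumerate}
Moreover $\lim_{R\to\infty}\lim_{\nu\to\infty}\kappa_{Y_\nu}(\complement B_R)$ is the sum of the $\alpha(\cZ^j)$ over the frames for which $|c^j_\nu|+|\rho^j_\nu|\to\infty$.
\end{theorem}
\begin{proof}
We pass to subsequences freely. The numbers $\alpha(Y_\nu)$ are bounded, so we may assume them constant. We construct the frames by induction, starting from $J=0$. Suppose that $J$ pairwise orthogonal frames and a decomposition satisfying (a) and (b) have been found.

Let $T$ be any frame, and write $T_\nu\circ(T^j_\nu)^{-1}(y)=a_\nu y+b_\nu$. Along a subsequence, one of three cases occurs.
\begin{itemize}
\item[(i)] $(a_\nu,b_\nu)\to(a,b)$ with $a\ne0$. Then $(T_\nu)_*\mu^j_\nu$ tends to the image of $\kappa_{\cZ^j}$ under $y\mapsto ay+b$. By (a), this is the whole non-atomic part of the limit of $(T_\nu)_*\kappa_{Y_\nu}$.
\item[(ii)] $(a_\nu,b_\nu)\to(0,b)$. Then $(T_\nu)_*\mu^j_\nu\to\alpha(\cZ^j)\,\delta_b$.
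\item[(iii)] $|a_\nu|+|b_\nu|\to\infty$. The preimages of a fixed ball under $y\mapsto a_\nu y+b_\nu$ then have radii tending to $0$, or else leave every compact set. By (b), and since $\kappa_{\cZ^j}$ has no atoms, $(T_\nu)_*\mu^j_\nu\to0$ vaguely.
\end{itemize}
In cases (ii) and (iii) the frames $T$ and $T^j$ are orthogonal. Case (i) occurs for at most one $j$.

The mass of $\mu'_\nu$ tends to the integer $\alpha-\sum\alpha(\cZ^j)$. Suppose that this integer is positive. The measure $\mu'_\nu$ has no atoms, so the function $Q_\nu(\rho):=\sup_c\mu'_\nu(B(c,\rho))$ tends to $0$ as $\rho\to0$. It exceeds $\frac12$ for large $\rho$, once $\nu$ is large. Choose $\rho_\nu>0$ and $c_\nu$ such that
\[
Q_\nu(\rho_\nu/2)\le\tfrac12<\mu'_\nu(B(c_\nu,\rho_\nu)),
\]
and let $T$ be the corresponding frame. We may assume that $(T_\nu)_*\mu'_\nu$ has a vague limit $\mu'$. By construction $\mu'\ne0$, and $\mu'$ has no atom of mass greater than $\frac12$.

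By Lemma \ref{l:limit}, we may also assume that $(T_\nu)_*\kappa_{Y_\nu}$ converges to a measure $\mu=\sum m_Z\kappa_Z$. Its atoms have integer masses, and its non-atomic part is either zero or the measure of a bubble. By (i)--(iii), the atoms of $\mu'=\mu-\sum_j\lim(T_\nu)_*\mu^j_\nu$ also have integer masses. So $\mu'$ has no atoms. If case (i) occurred for some $j$, then $\mu'$ would be purely atomic, hence zero.

Thus $T$ is orthogonal to all the $T^j$, and $\mu'$ is the non-atomic part of $\mu$. It is the measure of a bubble $\cZ^{J+1}$. Put $T^{J+1}=T$. Let $\mu^{J+1}_\nu$ be the restriction of $\mu'_\nu$ to $B(c_\nu,R_\nu\rho_\nu)$, where $R_\nu\to\infty$ so slowly that its mass tends to that of $\mu'$. Then (a) and (b) hold with $J+1$ frames.

Each step lowers the limit mass of the remainder by at least one. So (c) holds after at most $\alpha$ steps. The last assertion follows from (i)--(iii) with $T_\nu$ the identity.
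\end{proof}

The theorem applies in particular to the fibres of any polynomial, and so to its Milnor fibres, in all dimensions. The bound on the degree cannot be replaced by a bound on the total curvature, see Example \ref{e:graphs}.

\subsection{Pointwise concentration of the loss}
We return to the families of \S\ref{ss:family}.

\begin{corollary}\label{c:atomic}
The part of the measure \eqref{eq:limit} carried by $H^\infty$ is purely atomic if and only if every $Z$ such that $m_{q,Z}\,\alpha(Z)>0$ for some $q>0$ is a point.
\end{corollary}
\begin{proof}
Let $\dim Z>0$ and $\alpha(Z)>0$. Then $Z$ is not a line, so the fibres of $\pi$ meet $Z$ in proper subvarieties. By \S\ref{ss:measure}, the non-zero measure $\pi_*\kappa_Z$ has no atoms.
\end{proof}

Consider hypersurfaces whose equations $F(s,\cdot)$ have constant degree $d$, and let $f_d$ be the top-degree part of $F(0,\cdot)$. For $q>0$, the equation of $s^qX_s$ tends to $f_d$. Cones of positive dimension have $\alpha=0$. So every $Z$ with $m_{q,Z}\,\alpha(Z)>0$ lies in $\{\d f_d=0\}$. If this set is a finite union of lines, then each such $Z$ is a point and the loss is atomic. This agrees with \cite[\S5.2]{ST}. Example \ref{e:diffuse} shows what happens in the next simplest case.

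\section{Examples}\label{examples}

\begin{example}\label{e:curves}
Let $Y=\{y^d=x^{d-1}\}\subset\bC^2$ with $d\ge2$, parametrised by $(t^d,t^{d-1})$. Here $\beta=d$ and $\alpha=1$. The critical point of $\xi$ is given by $t=-(d-1)\xi_2/(d\,\xi_1)$. At the radius $R=(|t|^{2d}+|t|^{2d-2})^{1/2}$, the number $\theta=\kappa_Y(B_R)$ therefore satisfies $\theta/(1-\theta)=d^2|t|^2/(d-1)^2$. Hence
\[
R\,\frac{\d\theta}{\d R}=\frac{2}{d-(1+|t|^2)^{-1}}\ \theta(1-\theta).
\]
The factor in front tends to $2/d$ as $R\to\infty$, so the constant in \eqref{eq:intro} is optimal. For every $\theta\in(0,1)$, the ratio of the two sides of \eqref{eq:intro} is less than $d/(d-1)$. So the function $\theta(1-\theta)$ cannot be increased at any point either.

The curves $y^d=x^{d-1}+s$ are non-singular of degree $d$ for $s\ne0$. Their curvature measures tend vaguely to $\kappa_Y+m\delta_0$, for some integer $m$. If \eqref{eq:main} held for all of them with a larger exponent, it would also hold for $Y$ with that exponent, which is false.
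\end{example}

\begin{example}\label{e:graphs}
For $n\ge2$ and $b\ge2$, consider the non-singular hypersurface
\[
Y=\{z=xy+x^b+w_1^2+\dots+w_{n-2}^2\}\subset\bC^{n+1}.
\]
The linear function $Ax+By+\sum C_iw_i-z$ has a single critical point on $Y$, namely
\[
x=B,\quad y=A-bB^{b-1},\quad w_i=C_i/2,\quad z=AB-(b-1)B^b+\textstyle\sum C_i^2/4.
\]
So $\alpha=1$ and $\beta=b$. Fix a small $\e>0$. If $|B|\ge1$ and $|A|,|C_i|\le\e|B|$, then $|z|\ge|B|^b/2$. The set of such linear functions with $|B|\ge\rho$ has $\sigma$-measure of order $\rho^{-2}$. Therefore $\kappa_Y(\complement B_R)\ge cR^{-2/b}$ for large $R$, with $c>0$. On the other hand, \eqref{eq:main} with an exponent $\gamma$ in place of $2/\beta$ implies $\kappa_Y(\complement B_R)=O(R^{-\gamma})$. So $\gamma\le2/b$.

Now fix $\rho>0$ and let $b\to\infty$ in the surfaces $z=xy+(x/\rho)^b$. They all have $\alpha=1$. The critical point converges if $|B|<\rho$ and tends to infinity if $|B|>\rho$. So the loss at infinity is $1/(1+\rho^2)$. Without a bound on the degree, it may thus be any number in $(0,1)$.
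\end{example}

\begin{example}\label{e:degree}
Let $\gamma(n,d)$ be the largest exponent with which \eqref{eq:main} holds for all hypersurfaces of degree at most $d$ in $\bC^{n+1}$. We have seen that $\gamma(1,d)=2/d$. We claim that, for $n\ge2$ and $d\ge4$,
\[
\frac2{d(d-1)^{n-1}}\le\gamma(n,d)\le\frac1{\lfloor d/2\rfloor^n}.
\]
The first inequality follows from Theorem \ref{t:main} and \S\ref{ss:beta}.

For the second, let $m=\lfloor d/2\rfloor$ and $k=2m^n$. The polynomial
\[
g(y)=\sum_{i=1}^{n-1}(y_i-y_{i+1}^m)^2+y_1^{2m}
\]
is a standard example of an $A_{k-1}$ singularity: in suitable local coordinates at $0$ it equals $\sum u_i^2+t^k$. Let $Y$ be the hypersurface of degree $2m$ parametrised by $y\mapsto(y,1)/g(y)$. The linear function $\xi=(\ell,\e)$ restricts to $(\ell(y)+\e)/g(y)$. Its critical points are given by $(\ell+\e)\,\d g=g\,\d\ell$.

Let $\ell$ vary in a small closed ball on which $\partial_t\ell(0)\ne0$. The equations $2u_i\,\partial_t\ell=kt^{k-1}\partial_{u_i}\ell$ define a smooth curve $u=O(t^{k-1})$. On this curve the remaining equation is
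\[
\e=\frac{g\,\partial_t\ell}{kt^{k-1}}-\ell=-\Bigl(1-\frac1k\Bigr)\partial_t\ell(0)\,t+O(t^2).
\]
So for each small $\e\neq0$ there is a critical point with $|t|$ of order $|\e|$. Its norm is at least $1/|g|$, which is of order $|\e|^{-k}$. Hence $\kappa_Y(\complement B_R)\ge cR^{-2/k}$, and $\gamma(n,d)\le2/k$. We do not know the exact value of $\gamma(n,d)$.
\end{example}

\begin{example}\label{e:diffuse}
Let $X_s=\{z^2=x+s(x^2+y^2)\}\subset\bC^3$. The projective closure of $X_0$ has a single singular point, so $X_0$ is of $\cB_0$-type in the sense of \cite{ST}. For $s\ne0$, the closure of $X_s$ is non-singular and transverse to $H^\infty$. The critical points of $\xi=(a,b,c)$ on $X_s$ are
\[
(x,y,z)=\Bigl(\frac{\lambda a-1}{2s},\ \frac{\lambda b}{2s},\ -\frac{\lambda c}2\Bigr),
\qquad\lambda^2(a^2+b^2-sc^2)=1.
\]
After multiplication by $s$, they tend to the two critical points of $\xi$ on the conic $Z=\{z=0,\ x+x^2+y^2=0\}$. Thus $q_1=q_2=1$ and $\alpha(\infty)=2$, and $\kappa_{X_s}\to\pi_*\kappa_Z$. This measure has no atoms, and its support is the whole line $\{z=0\}\subset H^\infty$. So pointwise concentration already fails for $\cB_0$-type quadrics.
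\end{example}

\begin{example}\label{e:broughton}
Let $X_s=\{x+x^2y=s\}\subset\bC^2$. The critical points of $ax+y$ are given by $ax^3+x-2s=0$. Two of them stay bounded, and the third is asymptotic to $(2s,-1/(4s))$. So $\alpha(\infty)=1$ and $q_*=1$, and the loss is an atom at the point at infinity of the $y$-axis.

In the coordinates $x=2s+s^3u$ and $y=-1/(4s)+s^3v$, the curve $X_s$ converges to the parabola $16v=u^2$, which has $\alpha=1$. This is the bubble given by Theorem \ref{t:bubbles}. The lost curvature is carried by a parabola of size $|s|^3$, at a distance of order $|s|^{-1}$ from the origin.
\end{example}

\begin{thebibliography}{MRWW}

\bibitem[CW]{CW} A. Carbery, J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$}, Math. Res. Lett. 8 (2001), 233--248.

\bibitem[Ch]{Ch} Y. Cherik, \emph{Inner rates of finite morphisms}, arXiv:2210.02949.

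\bibitem[Ci]{Ci} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem[DG1]{DG1} N. Dutertre, V. Grandjean, \emph{Gauss-Kronecker curvature and equisingularity at infinity of definable families}, arXiv:1903.08001.

\bibitem[DG2]{DG2} N. Dutertre, V. Grandjean, \emph{Equi-singularity of real families and Lipschitz Killing curvature densities at infinity}, arXiv:2303.11474.

\bibitem[El]{El} R. Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013), 532--569.

\bibitem[GT]{GT} E. Garc\'{\i}a Barroso, B. Teissier, \emph{Concentration multi-\'echelles de courbure dans des fibres de Milnor}, Comment. Math. Helv. 74 (1999), 398--418.

\bibitem[Ge]{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.

\bibitem[Gr]{Gr} P. Griffiths, \emph{Complex differential and integral geometry and curvature integrals associated to singularities of complex analytic varieties}, Duke Math. J. 45 (1978), 427--512.

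\bibitem[Kl]{Kl} B. Klartag, \emph{Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets}, arXiv:1702.02315.

\bibitem[KKP]{KKP} S. Koike, T.-C. Kuo, L. P\u aunescu, \emph{A'Campo curvature bumps and the Dirac phenomenon near a singular point}, Proc. London Math. Soc. 111 (2015), 717--748.

\bibitem[La]{La} R. Langevin, \emph{Courbure et singularit\'es complexes}, Comment. Math. Helv. 54 (1979), 6--16.

\bibitem[LT]{LT} L\^e D. T., B. Teissier, \emph{Limites d'espaces tangents en g\'eom\'etrie analytique}, Comment. Math. Helv. 63 (1988), 540--578.

\bibitem[Li]{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem[Lo]{Lo} L. Lov\'asz, \emph{Hit-and-run mixes fast}, Math. Program. 86 (1999), 443--461.

\bibitem[LS]{LS} L. Lov\'asz, M. Simonovits, \emph{Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms 4 (1993), 359--412.

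\bibitem[MRW]{MRW} L. Maxim, J. I. Rodriguez, B. Wang, \emph{A Morse theoretic approach to non-isolated singularities and applications to optimization}, J. Pure Appl. Algebra 226 (2022).

\bibitem[MRWW]{MRWW} L. Maxim, J. I. Rodriguez, B. Wang, L. Wu, \emph{Linear optimization on varieties and Chern-Mather classes}, arXiv:2208.09073.

\bibitem[MT]{MT} L. Maxim, M. Tib\u ar, \emph{Morse numbers of complex polynomials}, arXiv:2307.04032.

\bibitem[NSV]{NSV} F. Nazarov, M. Sodin, A. Volberg, \emph{The geometric Kannan-Lov\'asz-Simonovits lemma, dimension-free estimates for volumes of sublevel sets of polynomials, and distribution of zeroes of random analytic functions}, arXiv:math/0108212.

\bibitem[NT]{NT} F. Nicola, P. Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. 230 (2022), 1--30.

\bibitem[Os]{Os} R. Osserman, \emph{The isoperimetric inequality}, Bull. Amer. Math. Soc. 84 (1978), 1182--1238.

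\bibitem[PT]{PT} L. P\u aunescu, M. Tib\u ar, \emph{Concentration of curvature and Lipschitz invariants of holomorphic functions of two variables}, arXiv:1711.04643.

\bibitem[Ro]{Ro} A. Ros, \emph{Compactness of spaces of properly embedded minimal surfaces with finite total curvature}, Indiana Univ. Math. J. 44 (1995), 139--152.

\bibitem[Sa]{Sa} C. Sabbah, \emph{Quelques remarques sur la g\'eom\'etrie des espaces conormaux}, Ast\'erisque 130 (1985), 161--192.

\bibitem[ST]{ST} D. Siersma, M. Tib\u ar, \emph{Curvature and Gauss-Bonnet defect of global affine hypersurfaces}, Bull. Sci. Math. 130 (2006), 110--122. Numbering as in arXiv:math/0407056.

\end{thebibliography}

\end{document}
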